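\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[1]{\langle#1\rangle}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\title{Typical differentiability on every curve within a purely unrectifiable set.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We construct a purely unrectifiable set in which the differentiability points of the typical $1$-Lipschitz function meet every regular differentiable curve in a set of Hausdorff dimension one. These points have full dimension and the same projections as the whole domain, which strengthens a theorem of Dymond. We give a sharp vector-valued version and show that the result fails for rectifiable curves. We also determine the dimension of the set of differentiability points of the typical function inside any analytic set.
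\end{abstract}

\section{Introduction.}
A Borel set $P\subseteq\R^d$ is \emph{purely unrectifiable} if it meets every $C^1$ curve in a set of length zero. Neither Rademacher's Theorem, nor Lebesgue's Theorem applied along a curve, can locate a point of differentiability of a Lipschitz function in such a set. In this paper we find a purely unrectifiable set which supplies most Lipschitz functions with points of differentiability on all smooth curves at once.

Let $\Omega=(0,1)^d$ and let $\lip_1([0,1]^d,\R^l)$ be the complete metric space of $1$-Lipschitz mappings $[0,1]^d\to\R^l$ with the supremum metric. We omit $\R^l$ when $l=1$. A property holds for the \emph{typical} $f$ if it holds on a residual subset of this space. We write $\Diff(f)$ for the Borel set of points of $\Omega$ at which $f$ is differentiable.

Preiss and Ti\v ser~\cite{PT}, for $d=1$, and Dymond and Maleva~\cite[Theorems~2.1 and~2.2]{DM1}, for all $d$, prove the following dichotomy for analytic sets $A\subseteq\Omega$. If $A$ is covered by an $F_\sigma$ purely unrectifiable set, then $\Diff(f)\cap A$ is empty for the typical $f\in\lip_1([0,1]^d)$. Otherwise it is non-empty for the typical $f$. Merlo~\cite{Me} obtains a related result for directional derivatives.

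It remains to ask how large $\Diff(f)\cap A$ can be. It is typically meagre in $A$, by \cite{DM2}. The best lower bound known to us for a purely unrectifiable set is due to Dymond~\cite[Theorem~1.1]{D}. He constructs such a set $P\subseteq[0,1]^2$ for which $\Diff(f)\cap P$ typically has non-$\sigma$-finite one-dimensional Hausdorff measure and projects onto a set of positive measure in every direction. Our main result gives the largest possible dimension and projections, for every $d$.

A \emph{gauge} is a continuous, non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write $\Ha^h$ for the associated Hausdorff measure and put $h_k(r)=r^{k-1}h(r)$. A \emph{$k$-surface} is the image of a mapping from a non-empty open subset of $\R^k$ to $\Omega$ which has an injective derivative at every point. The derivative need not be continuous. A $1$-surface is called a \emph{regular curve}.

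\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $h$ be a gauge with $h(r)/r\to\infty$ as $r\to0$. There is a purely unrectifiable $G_\delta$ set $P\subseteq\Omega$ such that the typical $f\in\lip_1([0,1]^d)$ has the following properties:
\begin{enumerate}[(a)]
\item $\Diff(f)\cap P$ meets every regular curve in a set of non-$\sigma$-finite $\Ha^h$ measure.
\item $\Diff(f)\cap P$ has non-$\sigma$-finite $\Ha^{h_d}$ measure in every non-empty open subset of $\Omega$.
\item $\pi(\Diff(f)\cap P)=\pi(\Omega)$ for every orthogonal projection $\pi$ onto a proper subspace.
\end{enumerate}
\end{theorem}

If $h(r)=r\log(1/r)$ for small $r$, then $\Diff(f)\cap P$ has Hausdorff dimension $d$, and dimension one on every regular curve. The order of the quantifiers matters: one residual set of functions serves all curves. The hypothesis on $h$ is necessary, since if $\liminf_{r\to0}h(r)/r<\infty$, then every Lebesgue null subset of a line is $\Ha^h$-null.

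Theorem~\ref{thm:main} is the case $l=1$ of a statement about mappings.

\begin{theorem}\label{thm:vector}
For $d$ and $h$ as above there is a purely unrectifiable $G_\delta$ set $P\subseteq\Omega$ such that, for every $l\geq1$ and with $m=\min\{d,l\}$, the typical $f\in\lip_1([0,1]^d,\R^l)$ has the following properties:
\begin{enumerate}[(a)]
\item For $m\leq k\leq d$, the set $\Diff(f)\cap P$ meets every $k$-surface in a set of non-$\sigma$-finite $\Ha^{h_k}$ measure.
\item For every orthogonal projection $\pi$ onto a proper subspace $V$, the set $\pi(\Diff(f)\cap P)$ has full measure in $\pi(\Omega)$. It equals $\pi(\Omega)$ if $\dim V\leq d-m$.
\end{enumerate}
\end{theorem}

One can neither admit all rectifiable curves nor improve the thresholds $m$ and $d-m$, even if $P$ is replaced by the whole of $\Omega$.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$.
\begin{enumerate}[(a)]
\item For the typical $f\in\lip_1([0,1]^d)$, the set $\Omega\setminus\Diff(f)$ contains an arc of finite length.
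\item If $L$ is an affine subspace with $\dim L<\min\{d,l\}$, then $\Diff(f)\cap L=\emptyset$ for the typical $f\in\lip_1([0,1]^d,\R^l)$.
\end{enumerate}
\end{theorem}

Finally, we determine the size of $\Diff(f)\cap A$ for an arbitrary analytic set. With $h(r)=r$, this characterises the analytic sets which have the first of Dymond's two properties.

\begin{theorem}\label{thm:criterion}
Let $A\subseteq\Omega$ be analytic and let $h$ be any gauge. If $A\setminus F$ has $\sigma$-finite $\Ha^h$ measure for some $F_\sigma$ purely unrectifiable set $F$, then so has $\Diff(f)\cap A$ for the typical $f\in\lip_1([0,1]^d)$. Otherwise, $\Diff(f)\cap A$ has non-$\sigma$-finite $\Ha^h$ measure for the typical $f$. In particular, the typical $f$ satisfies
\[
\dim_H(\Diff(f)\cap A)=\min\{\dim_H(A\setminus F)\colon F\text{ is $F_\sigma$ and purely unrectifiable}\}.
\]
\end{theorem}

Unlike \cite{D}, we make no use of universal differentiability sets. Our set $P$ consists of finitely many rotated copies of $N^d$, where $N\subseteq\R$ is a null set of Liouville type, similar to the sets with large intersection of Falconer~\cite{Fa}. We isolate a property of the typical mapping which does not refer to any curve. Given a mapping with this property and a curve, we then find a point of differentiability by iterating a maximal function estimate.

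Several ideas are borrowed. Fitzpatrick~\cite{Fi} showed that a directional derivative equal to the Lipschitz constant forces differentiability. The stability of such extremal derivatives under uniform perturbation underlies \cite{PT,DM1,Me}. Perturbations of the form $g+(T-Dg)\Phi$, where $\Phi$ is small and $D\Phi$ is close to the identity on a thin set, come from the constructions in \cite{ACP,AM,MP,Me}. Section~\ref{sec:criterion} adapts the classical proofs of the increasing sets lemma for net measures (see \cite{Ro}) and of Choquet's capacitability theorem (see \cite{Ke}).

\section{Preliminaries and Notation.}
We write $B(x,r)$ for the closed ball, $\|\cdot\|$ for the operator norm, $I$ for the identity and $\leb^k$ for Lebesgue measure. A set of diameter $Cr$ in a Euclidean space splits into boundedly many sets of diameter at most $r$. Hence Lipschitz mappings preserve $\sigma$-finiteness of $\Ha^h$ for every gauge $h$.

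Let $X=\lip_1([0,1]^d,\R^l)$ and $m=\min\{d,l\}$. When convenient, we extend elements of $X$ to $1$-Lipschitz mappings on $\R^d$. By mollification, the restrictions of smooth mappings $g$ on $\R^d$ with $\lip(g)<1$ are dense in $X$. For a linear mapping $T$ we put
\[
\beta(f,x,r,T)=\sup_{0<|y|\leq r}\frac{|f(x+y)-f(x)-Ty|}{|y|}.
\]
This quantity is continuous in $x$ if $f$ is smooth. When $l=1$ we identify $T$ with a vector.

\paragraph{The Banach-Mazur game.}
Players I and II alternately choose non-empty open sets $U_1\supseteq V_1\supseteq U_2\supseteq V_2\supseteq\dots$ in $X$. A set is residual if Player~II, who chooses the $V_n$, can ensure that it contains $\bigcap_nV_n$; see \cite[Theorem~8.33]{Ke}.

\paragraph{Extremal derivatives.}
For $\Lambda\geq1$ let $\mathcal M_\Lambda$ be the compact set of linear mappings $M\colon\R^m\to\R^d$ with $|u|/\Lambda\leq|Mu|\leq|u|$ for all $u$. Regarding $\R^m$ as a subspace of $\R^l$, define
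\[
T_M=(M^{\top}M)^{-1/2}M^{\top}\colon\R^d\to\R^l.
\]
Then $T_M$ depends continuously on $M$, and $T_M^{\top}T_M$ is the orthogonal projection onto $M\R^m$.

In the next two lemmas $f\colon\R^d\to\R^l$ and $\gamma\colon B\to\R^d$ are $1$-Lipschitz, $B\subseteq\R^m$ is a ball and $M\in\mathcal M_\Lambda$. We set
\begin{equation}\label{eq:omega}
\omega=\|D\gamma-M\|+\|D(f\circ\gamma)-T_MM\|\quad\text{a.e.\ on }B,\qquad\omega=0\quad\text{outside }B.
\end{equation}
A star denotes the centred Hardy-Littlewood maximal function of a function or measure. We use its $L^2$ and weak $L^1$ bounds \cite[Theorem~2.19]{Ma}.

\begin{lemma}\label{lem:point}
For all $\eps>0$ and $\Lambda\geq1$ there is $\delta\in(0,1)$, independent of $f,\gamma,B,M$, such that $B(u,t)\subseteq B$ and $\omega^*(u)\leq\delta$ imply $\beta(f,\gamma(u),\delta t,T_M)\leq\eps$.
\end{lemma}
\begin{proof}
First, a $1$-Lipschitz mapping $\phi\colon\R^d\to\R^l$ which agrees with $T=T_M$ on $V=M\R^m$ equals $T$. This is clear if $m=d$. If $m=l$, take a unit vector $v\in V$ and let $s\to\pm\infty$ in $|\phi(x)-sTv|^2\leq|x-sv|^2$. We get $\skp{\phi(x),Tv}=\skp{x,v}=\skp{Tx,Tv}$, which suffices because $TV=\R^l$.

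Suppose that the lemma fails for each $\delta=1/n$. After translating and rescaling, we have data $f_n,\gamma_n,B_n,M_n$ and unit vectors $y_n$ with
\begin{gather*}
\gamma_n(0)=0,\quad f_n(0)=0,\quad B(0,n)\subseteq B_n,\quad\omega_n^*(0)\leq1/n,\\
|f_n(y_n)-T_{M_n}y_n|>\eps.
\end{gather*}
Along a subsequence $M_n\to M$ and $f_n\to\phi\neq T_M$ locally uniformly. Since $\omega_n\to0$ in $L^1_{\mathrm{loc}}$, we have $\gamma_n\to M$ and $f_n\circ\gamma_n\to T_MM$ locally uniformly. Thus $\phi\circ M=T_MM$, contradicting the first paragraph.
\end{proof}

\begin{lemma}\label{lem:L2}
There is $C_0=C_0(d)\geq1$ with the following property. If $B$ has radius $r$ and $\diam\,(f-T_M)(\gamma(B))\leq\eta r$, then
\[
\fint_B(\omega^*)^2\leq C_0\Bigl(\eta+\fint_B\|D\gamma-M\|^2\Bigr).
\]
\end{lemma}
\begin{proof}
Write $F=f\circ\gamma$, $T=T_M$ and $v=Me_i$. As $|\partial_iF|\leq|\partial_i\gamma|$ a.e.\ and $T^{\top}Tv=v$, expanding the squares gives
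\[
|\partial_iF-Tv|^2\leq|\partial_i\gamma-v|^2-2\skp{\partial_i(F-T\gamma),Tv}.
\]
By the divergence theorem, $|\fint_B\partial_i(F-T\gamma)|\leq m\eta$. Now average over $B$, sum over $i$ and apply the $L^2$ maximal inequality.
\end{proof}

\section{Construction of a Purely Unrectifiable Set.}
\subsection{The Set $P$.}
Call a $1$-Lipschitz curve $\xi$ in $\R^d$ \emph{$j$-transversal} if each of its coordinates satisfies $|\xi_i(t)-\xi_i(t')|\geq|t-t'|/j$ for all $t,t'$.

\begin{lemma}\label{lem:barrier}
For each $j\in\N$ there are $\tau\in(0,1]$, open sets $O\subseteq\R$ and $W\subseteq O^d$, and a smooth mapping $\Phi\colon\R^d\to\R^d$ with $|\Phi|\leq1$, such that:
\begin{enumerate}[(a)]
\item $O$ is $1$-periodic and $O\cap[0,1]$ is a finite union of intervals $J$ with $\sum|J|^{1/j}\leq4^{-j}$.
\item $D\Phi=I$ on $W$, and for each $x$ there is $\lambda\in[0,1]$ with $\|D\Phi(x)-\lambda I\|\leq1/j$.
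\item For every $j$-transversal $\xi\colon[0,1]\to\R^d$ there is $t$ with $B(\xi(t),\tau)\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an open set a \emph{barrier} if it satisfies (c) for some $\tau\in(0,1]$. We claim that every barrier $W$ contains a barrier $W'\subseteq O^d$, for some $O$ as in (a), and that there is a smooth $\Psi$ supported in $W$ with $|\Psi|\leq1$, $\|D\Psi\|\leq2$ and $D\Psi=I$ on $W'$.

Let $\tau$ be the constant of $W$ and $W^\circ=\{x\colon\dist(x,\R^d\setminus W)>\tau/2\}$. Take a smooth $\chi\colon\R^d\to[0,1]$ with bounded gradient, supported in $W$ and equal to $1$ on $W^\circ$. Take also a smooth $1$-periodic $\psi\colon\R\to[-1,1]$ with $|\psi'|\leq1$ and $\psi'=1$ on $[0,1/4]$. Put $\ell_0=\tau/4$. For $i=1,\dots,d$ in turn, choose $p_i$ with $1/p_i\in\N$ and
\[
p_i\leq\min\Bigl\{\frac{\ell_{i-1}}{2j},\frac{4^{-j}}{d(1+\|\nabla\chi\|_\infty)}\Bigr\},
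\]
and set $\ell_i=p_i^{2j}/2$ and $A_i=p_i\Z+(0,2\ell_i)$. Define
\[
O=\bigcup_iA_i,\qquad W'=W^\circ\cap\prod_iA_i,\qquad\Psi(x)=\chi(x)\bigl(p_i\psi(x_i/p_i)\bigr)_{i=1}^d.
\]
The sum in (a) is $\sum_ip_i\leq4^{-j}$, and the properties of $\Psi$ are immediate.

Let $\xi\colon[0,1]\to\R^d$ be $j$-transversal. There is a closed interval $J_0$ of length $\ell_0$ with $B(\xi(t),\tau/4)\subseteq W^\circ$ for $t\in J_0$. If $J_{i-1}$ has length at least $\ell_{i-1}$, then $\xi_i$ maps it monotonically onto an interval of length at least $2p_i$. This interval contains the closed middle half of a component of $A_i$, whose preimage $J_i\subseteq J_{i-1}$ has length at least $\ell_i$. For $t\in J_d$ we obtain $B(\xi(t),\ell_d/4)\subseteq W'$. The claim follows.

Starting from $W^0=\R^d$, apply the claim $2j$ times. This gives barriers $W^0\supseteq\dots\supseteq W^{2j}$ and mappings $\Psi^1,\dots,\Psi^{2j}$. Put $W=W^{2j}$ and $\Phi=\frac1{2j}\sum_q\Psi^q$. Then $D\Phi=I$ on $W$, while $D\Phi=(qI+D\Psi^{q+1})/(2j)$ on $W^q\setminus W^{q+1}$. This proves (b).
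\end{proof}

Let $h$ be as in Theorem~\ref{thm:main} and put $\tilde h(r)=\sqrt{rh(r)}$. Then $\tilde h(r)/r\to\infty$ and $\tilde h(r)/h(r)\to0$. In particular, sets of $\sigma$-finite $\Ha^{h_k}$ measure are $\Ha^{\tilde h_k}$-null. For each $j$ take $\tau_j,O,W,\Phi$ from Lemma~\ref{lem:barrier}, and then choose $r_j\leq2^{-j}$ with $1/r_j\in\N$ and
\begin{equation}\label{eq:gauge}
\tilde h(r)\geq j\tau_j^{-d}r\qquad\text{for }0<r\leq r_j.
\end{equation}
We rescale by setting
\[
O_j=r_jO,\qquad W_j=r_jW,\qquad\Phi_j(x)=r_j\Phi(x/r_j),\qquad\rho_j=\tau_jr_j.
\]
The $G_\delta$ set $N=\bigcap_n\bigcup_{j\geq n}O_j$ is null by the Borel-Cantelli Lemma, and any point lying in infinitely many $W_j$ belongs to $N^d$. Each coordinate of a $C^1$ curve $\gamma$ maps $\gamma^{-1}(N^d)$ into a null set, so $\gamma'=0$ a.e.\ on $\gamma^{-1}(N^d)$. Therefore $N^d$ is purely unrectifiable.

By compactness of $S^{d-1}$, there are finitely many orthonormal coordinate systems such that every non-zero vector has all its coordinates non-zero in at least one of them. Let $P$ be the set of points of $\Omega$ whose coordinates in at least one of these systems all lie in $N$. It is a purely unrectifiable $G_\delta$ set, independent of $l$. In the next two subsections we work in any one of these coordinate systems; the position of the cube relative to the axes plays no role.

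\subsection{A property of the typical mapping.}
For a linear $T\colon\R^d\to\R^l$ with $\|T\|\leq1$ and $p\in\N$, let $\mathcal U(T,p)$ be the set of $f\in X$ for which there are $j\geq p$ and $\sigma\in[pr_j,1/p]$ satisfying:
\begin{enumerate}
\item[(G1)] $\diam\,(f-T)(B)\leq\rho_j/p$ for every ball $B\subseteq W_j\cap\Omega$ of radius $\rho_j$.
\item[(G2)] Whenever $y,y'\in B(x,2\sigma)\subseteq\Omega$,
\[
|f(y)-f(y')-T(y-y')|\leq\bigl(\beta(f,x,\sigma,T)+1/p\bigr)|y-y'|+\rho_j/p.
\]
\end{enumerate}
Condition (G1) makes $f$ very close to $T$ at scale $\rho_j$ inside the barrier. Condition (G2) controls the scales between $\rho_j$ and $\sigma$.

\begin{lemma}\label{lem:generic}
The typical $f\in X$ belongs to all of the sets $\mathcal U(T,p)$.
\end{lemma}
\begin{proof}
If $\|T-T'\|\leq1/(4p)$, then $\mathcal U(T',2p)\subseteq\mathcal U(T,p)$. So we need only consider countably many $T$, all with $\|T\|<1$, and show that $\mathcal U(T,p)$ has dense interior.

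Let $g$ be smooth with $\lip(g)<1$ and put $g_j=g+(T-Dg)\Phi_j$. By Lemma~\ref{lem:barrier}(b), uniformly on the cube as $j\to\infty$, we have $g_j\to g$ and
\begin{equation}\label{eq:Dgj}
Dg_j=(1-\lambda_j)Dg+\lambda_jT+o(1),
\end{equation}
where $0\leq\lambda_j(x)\leq1$ and $\lambda_j=1$ on $W_j$. Hence $g_j\in X$ for large $j$.

Put $\eta=1/(7p)$. Choose $\sigma\leq1/p$ so that $\|Dg(x)-Dg(y)\|\leq\eta$ for points of the cube with $|x-y|\leq2\sigma$. Let $j\geq p$ be so large that $g_j\in X$, $pr_j\leq\sigma$, $\|g_j-g\|_\infty\leq\eta\sigma$ and the error in \eqref{eq:Dgj} is at most $\eta$. We check that every $f\in X$ with $\|f-g_j\|_\infty<\eta\rho_j$ lies in $\mathcal U(T,p)$.

The diameter in (G1) is at most $4\eta\rho_j$. Next, let $B(x,2\sigma)\subseteq\Omega$ and $b=\beta(f,x,\sigma,T)$. Since $\|f-g\|_\infty\leq2\eta\sigma$, comparing increments of length $\sigma$ gives $\|Dg(x)-T\|\leq b+5\eta$. By \eqref{eq:Dgj}, $\|Dg_j-T\|\leq b+7\eta$ on $B(x,2\sigma)$, and (G2) follows.
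\end{proof}

\subsection{Curves and surfaces meeting $P$.}
\begin{proposition}\label{prop:key}
Let $f$ belong to all of the sets $\mathcal U(T,p)$. Let $U\subseteq\R^m$ be open and convex, let $\Lambda\geq1$, and let $\gamma\colon U\to\Omega$ be differentiable with
\[
D\gamma(u)\in\mathcal M_\Lambda,\qquad|\partial_1\gamma_i(u)|\geq1/\Lambda\qquad(u\in U,\ 1\leq i\leq d).
\]
Let $E\subseteq\R^m$ be closed with $E+\R e_1=E$ and $\leb^m(E\cap U)>0$, and let $Z\subseteq\R^m$ be $\Ha^{\tilde h_m}$-null. Then there is $a\in(E\cap U)\setminus Z$ with $\gamma(a)\in\Diff(f)\cap N^d$.
\end{proposition}
\begin{proof}
Note that $\gamma$ is $1$-Lipschitz. For each $q\in\N$ cover $Z$ by sets of diameters $d_{q,i}\in(0,1/q)$ with $\sum_i\tilde h_m(d_{q,i})<4^{-q}$, and place a mass $2^q\tilde h_m(d_{q,i})$ at a point of each set. This defines a finite measure $\nu$ with
\begin{equation}\label{eq:nu}
\limsup_{r\to0}\frac{\nu(B(u,r))}{\tilde h_m(r)}=\infty\qquad\text{for all }u\in Z.
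\end{equation}

\emph{The construction.} We choose density points $a_n$ of $E$ with $\nu^*(a_n)<\infty$, numbers $t_n>0$ and balls $U=:B_0\supseteq B_1\supseteq B_2\supseteq\dots$ such that $a_n$ is interior to $B_{n-1}$. Start with any such $a_1\in U$ and $t_0=1$. Given $a_n$, $t_{n-1}$ and $B_{n-1}$, write
\[
x_n=\gamma(a_n),\qquad M_n=D\gamma(a_n),\qquad T_n=T_{M_n},\qquad\kappa_n=\frac1{2+8nC_0}.
\]
Fix $c_n\in(0,1)$ with $1-(1-c_n)^m\leq\kappa_n/4$. Fix also $b_n\in(0,1/n)$ with $B(a_n,2b_n)\subseteq U$ and
\begin{equation}\label{eq:bn}
|\gamma(a_n+u)-\gamma(a_n)-M_nu|\leq b_n/n\qquad\text{for }|u|\leq b_n.
\end{equation}
Let $p_n\geq\max\{\Lambda,2nC_0,n^2/c_n,1/t_{n-1}\}$ be an integer with
\[
B(x_n,2/p_n)\subseteq\Omega,\qquad B(a_n,2/p_n)\subseteq B_{n-1}\cap B(a_n,b_n/n).
\]
Two more lower bounds on $p_n$, depending only on the data already fixed, appear below. Let $j=j_n$ and $\sigma_n$ witness that $f\in\mathcal U(T_n,p_n)$.

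By the mean value theorem, the curve $s\mapsto\gamma(a_n+se_1)$, $s\in[0,r_j]$, is $j$-transversal. So for some such $s$ the ball $B(\gamma(a_n+se_1),\rho_j)$ lies in $W_j$, and it also lies in $\Omega$. Put
\[
B_n=B(a_n+se_1,\rho_j)\subseteq B(a_n,2r_j),\qquad t_n=c_n\rho_j/n.
\]
Then $\gamma(B_n)\subseteq W_j$. Define $\omega_n$ by \eqref{eq:omega} for $B_n$ and $M_n$. By (G1) and Lemma~\ref{lem:L2}, the function
\[
\phi_n=(\omega_n^*)^2-C_0\|D\gamma-M_n\|^2
\]
has mean at most $C_0/p_n\leq1/(2n)$ on $B_n$. Since $\phi_n\geq-4C_0$, the set $\{\phi_n\leq1/n\}$ occupies a proportion at least $\kappa_n$ of $B_n$.

We discard three subsets of $B_n$, each of proportion at most $\kappa_n/4$. The first consists of the points within $c_n\rho_j$ of $\partial B_n$. The second consists of the points which are not density points of $E$. As $E+\R e_1=E$, these have the same proportion in $B_n$ as in $B(a_n,\rho_j)$, and this is at most $\kappa_n/4$ if $p_n$ is large.

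The third set is $\{\nu^*>j\tau_j^{-d}\}$. To estimate it, let $u\in B_n$ and $K=(3/\tau_j)^m\nu^*(a_n)$. For $r\geq\rho_j$ we have $B(u,r)\subseteq B(a_n,3r/\tau_j)$, so $\nu(B(u,r))\leq K\leb^m(B(u,r))$. For $r<\rho_j$ the ball $B(u,r)$ lies in $B(a_n,3r_j)$, whose $\nu$-measure is at most $K\leb^m(B_n)$. Apply the weak $L^1$ bound to the restriction of $\nu$ to this last ball. For large $p_n$ it shows that the third set has proportion at most $C(d)\nu^*(a_n)/j\leq\kappa_n/4$.

Choose $a_{n+1}$ in what remains of $B_n\cap\{\phi_n\leq1/n\}$. Thus $B(a_{n+1},nt_n)\subseteq B_n$ and
\begin{equation}\label{eq:next}
\omega_n^*(a_{n+1})^2\leq C_0\|M_{n+1}-M_n\|^2+1/n,\qquad\nu^*(a_{n+1})\leq j_n\tau_{j_n}^{-d}.
\end{equation}

\emph{The limit point.} The balls $B_n$ shrink to a point $a\in E\cap U$ with $|a-a_n|\leq2r_{j_n}\leq b_n/n$. The point $x=\gamma(a)$ lies in every $W_{j_n}$, hence in $N^d$. If $r_{j_{n+1}}\leq r\leq r_{j_n}$, then \eqref{eq:next} and \eqref{eq:gauge} give
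\[
\nu(B(a,r))\leq\nu(B(a_{n+1},3r))\leq6^mj_n\tau_{j_n}^{-d}r^m\leq6^m\tilde h_m(r).
\]
So $a\notin Z$, by \eqref{eq:nu}.

\emph{Differentiability.} From \eqref{eq:bn} we get $|\gamma(a+u)-\gamma(a)-M_nu|\leq3b_n/n$ for $|u|=b_n$. Since $\gamma$ is differentiable at $a$, it follows that $M_n\to D\gamma(a)$. Hence $T_n\to T:=T_{D\gamma(a)}$ and, by \eqref{eq:next}, $\omega_n^*(a_{n+1})\to0$. Lemma~\ref{lem:point}, applied with $t=nt_n$, now yields $\beta(f,x_{n+1},t_n,T_n)\to0$. Therefore also
\[
\eps_n:=\beta(f,x_n,t_{n-1},T_n)\to0.
\]
Let $t_n<|y|\leq t_{n-1}$, and note that $|x-x_n|\leq2\sigma_n/p_n\leq\sigma_n\leq t_{n-1}$. If $|y|\geq\sigma_n$, then moving the base point from $x$ to $x_n$ gives
\[
|f(x+y)-f(x)-T_ny|\leq\eps_n|y|+2|x-x_n|\leq(\eps_n+4/p_n)|y|.
\]
If $|y|<\sigma_n$, then $x,x+y\in B(x_n,2\sigma_n)$. As $\rho_{j_n}/p_n\leq t_n/n$, condition (G2) gives
\[
|f(x+y)-f(x)-T_ny|\leq(\eps_n+1/p_n+1/n)|y|.
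\]
Since $n\to\infty$ as $y\to0$, we conclude that $Df(x)=T$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:vector}.}
\begin{proof}
It suffices to prove Theorem~\ref{thm:vector}. Let $f$ satisfy the conclusion of Lemma~\ref{lem:generic} in each of the coordinate systems defining $P$.

Let $\gamma$ parametrise a $k$-surface, where $k\geq m$. Being of Baire class one, $D\gamma$ has a point of continuity $u_0$. Use a coordinate system in which all coordinates of $\partial_1\gamma(u_0)$ are non-zero. Restrict $\gamma$ to a small open cube about $u_0$ and rescale the parameter. We may then assume that $\gamma$ is bi-Lipschitz and that each slice $\gamma(\cdot,z)$, $z\in\R^{k-m}$, satisfies the hypotheses of Proposition~\ref{prop:key}.

If (a) fails for this surface, then $Y=\gamma^{-1}(\Diff(f)\cap P)$ is $\Ha^{\tilde h_k}$-null. A set of diameter $r$ meets the slices $\R^m\times\{z\}$ only for $z$ in a set of measure at most $r^{k-m}$. Integrating over $z$ and applying Fatou's Lemma to a sequence of covers of $Y$, we see that almost every slice of $Y$ is $\Ha^{\tilde h_m}$-null. (If $k=m$, the only slice is $Y$.) Taking such a slice as $Z$, and $E=\R^m$, we contradict Proposition~\ref{prop:key}.

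The last assertion of (b) follows by applying (a) to the fibres of $\pi$. The set $\pi(\Diff(f)\cap P)$ is analytic, hence measurable. If the first assertion fails, it therefore misses a compact set $K\subseteq\pi(\Omega)$ of positive measure. Fix a unit vector $e\perp V$ and a coordinate system in which all its coordinates are non-zero. By Fubini's Theorem, there are an affine isometric embedding $\gamma\colon\R^m\to\R^d$ with $\partial_1\gamma=e$ and an open ball $U\subseteq\gamma^{-1}(\Omega)$ in which $E=(\pi\circ\gamma)^{-1}(K)$ has positive measure. Proposition~\ref{prop:key}, with $Z=\emptyset$, provides a point of $\Diff(f)\cap P$ projecting into $K$. This is a contradiction.
\end{proof}

\begin{remark}
Condition \eqref{eq:gauge} was used only to avoid $Z$. If we take $r_j=2^{-j}$ instead, then $\dim_HN=0$ by Lemma~\ref{lem:barrier}(a), and so $\dim_HP\leq d-1$. For the typical $f$, the set $\Diff(f)\cap P$ still meets every $m$-surface and satisfies Theorem~\ref{thm:vector}(b). No set of dimension less than $d-1$ has such projections.
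\end{remark}

\section{Differentiability within an Analytic Set.}\label{sec:criterion}
In this section $l=1$ and $h$ is an arbitrary gauge.

\subsection{A content for pairs of points and directions.}
A \emph{cube} will mean a half-open dyadic subcube of $[0,1)^d$. For a cube $R$ of generation $k$ we put $h(R)=h(2^{-k})$. Using only such cubes in covers changes $\Ha^h$ by a bounded factor. A \emph{weight} is a function $w$ on cubes which depends only on the generation, with $w/h$ bounded above and away from zero. The $w$-weight of a family of cubes is the sum of $w$ over the family.

Write $\widehat Y=Y\times S^{d-1}$ for $Y\subseteq\R^d$, and $\pr(x,v)=x$. A \emph{cap} is a set $C(e,\theta)=\{v\in S^{d-1}\colon|v-e|<\theta\}$ with $e\in S^{d-1}$. For a cap $C$, a closed set $F$ is \emph{$C$-null} if $\leb^1(\gamma^{-1}(F))=0$ for every $C^1$ curve $\gamma$ with derivative in $C$. A subset of $\widehat\Omega$ is \emph{negligible} if it is covered by a set $\widehat Z$, where $Z$ has $\sigma$-finite $\Ha^h$ measure, together with countably many sets $F\times C$, where $F$ is closed and $C$-null.

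A family $\mathcal C$ of cubes \emph{almost covers} $G\subseteq\widehat\Omega$ if $G\setminus\pr^{-1}(\bigcup\mathcal C)$ is negligible. Let $c_w(G)$ be the infimum of the $w$-weights of such families. Then $c_w$ is finite, monotone and countably subadditive, and it vanishes exactly on negligible sets.

\begin{lemma}\label{lem:lsc}
Let weights $w_k$ converge on each cube to a weight $w$, with $w_k\geq\kappa h$ for a fixed $\kappa>0$. Let $G,G_k\subseteq\widehat\Omega$. Suppose that, for any non-empty finite sets $I_p\subseteq\N$ with $\min I_p\to\infty$, the set
\begin{equation}\label{eq:half}
\{z\in G\colon\text{for all large $p$, $z\notin G_k$ for more than half of the $k\in I_p$}\}
\end{equation}
is negligible. Then $c_w(G)\leq\liminf_kc_{w_k}(G_k)$. In particular, this holds if the $G_k$ increase to $G$.
\end{lemma}
\begin{proof}
Let $\alpha>\liminf_kc_{w_k}(G_k)$. The hypotheses pass to subsequences, so we may assume that each $G_k$ is almost covered by a family $\mathcal C_k$ of $w_k$-weight less than $\alpha$. We may further assume that each cube $R$ is eventually in or eventually outside $\mathcal C_k$, and that
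\[
\nu_k(R)=\sum\{h(R')\colon R'\in\mathcal C_k,\ R'\subseteq R\}
\]
converges to a limit $\nu(R)$. The family $\mathcal C$ of cubes which are eventually in $\mathcal C_k$ has $w$-weight at most $\alpha$. We show that it almost covers $G$. Note that the least generation occurring in $\mathcal C_k\setminus\mathcal C$ tends to infinity.

Call $R$ \emph{heavy} if $\nu(R)\geq h(R)/8$, and \emph{light} otherwise. Any disjoint family of heavy cubes has $h$-weight at most $8\alpha/\kappa$. Hence the set $Z_1$ of points lying in infinitely many heavy cubes has finite $\Ha^h$ measure. Choose a finite family $\mathcal D_k$ of light cubes of $\mathcal C_k\setminus\mathcal C$ such that the remaining light cubes of $\mathcal C_k\setminus\mathcal C$ have $h$-weight at most $2^{-k}$. The set $Z_2$ of points covered by these remaining cubes for infinitely many $k$ is $\Ha^h$-null.

Pass to a subsequence once more, so that whenever $k<k'$ and $R\in\mathcal D_k$, all cubes of $\mathcal D_{k'}$ are smaller than $R$ and $\nu_{k'}(R)\leq h(R)/8$. Put $D_k=\bigcup\mathcal D_k$. By induction, the intersection of any $p$ of the sets $D_k$ has a cover of $h$-weight at most $8^{1-p}\alpha/\kappa$. Let $I_p=\{p+1,\dots,3p\}$. The points lying in $D_k$ for at least $p$ indices $k\in I_p$ thus have a cover of $h$-weight at most $4^p8^{1-p}\alpha/\kappa$. This bound is summable, so the set $Z_3$ of points for which this happens for infinitely many $p$ is $\Ha^h$-null.

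Discard from $G$ the negligible sets $\widehat Z_1,\widehat Z_2,\widehat Z_3$ and the uncovered part of each $G_k$. Let $(x,v)$ be a remaining point with $x\notin\bigcup\mathcal C$. For large $k$, the relation $(x,v)\in G_k$ implies $x\in D_k$. As $x\notin Z_3$, the point $(x,v)$ belongs to the negligible set \eqref{eq:half}.
\end{proof}

Next we assign a single direction to each of a family of widely separated cubes, whilst keeping the content large.

\begin{lemma}\label{lem:select}
Let $c_w(G)>\alpha>0$, $\theta,L>0$ and $k_0\in\N$. There are $k\geq k_0$, a family $\mathcal R$ of cubes of one generation greater than $k$, with diameter $\rho$ and mutual distances at least $L\rho$, and unit vectors $(e_R)_{R\in\mathcal R}$ such that
\[
c_{w'}\Bigl(G\cap\bigcup_{R\in\mathcal R}R\times C(e_R,\theta)\Bigr)>\alpha.
\]
Here $w'$ equals $w$ up to generation $k$ and $w/2$ on later generations.
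\end{lemma}
\begin{proof}
Cover $S^{d-1}$ by $q$ caps of radius $\theta$. Fix an integer $L'\geq1+L\sqrt d$ and put $H=q(L')^d$. Let $w_k$ equal $w$ up to generation $k$ and $w/(2H)$ afterwards. By Lemma~\ref{lem:lsc}, $c_{w_k}(G)>\alpha$ for some $k\geq k_0$.

For cubes $S$ of generation $k$ let $G_S=G\cap\widehat S$. Each $S$ is an increasing union of compact sets. By Lemma~\ref{lem:lsc} we may therefore shrink $G$, keeping $c_{w_k}(G)>\alpha$, so that the sets $\pr G_S$ lie at positive distances from one another. Take a later generation, with diameter $\rho$ so small that these distances exceed $(L+2)\rho$. Colour its cubes with $(L')^d$ colours according to their positions modulo $L'$.

Define $c^S$ in the same way as $c_w$, but using only cubes strictly contained in $S$. The colours and caps divide $G_S$ into $H$ pieces, and one of these, $G_S'$, satisfies $c^S(G_S')\geq c^S(G_S)/H$. Let $G'=\bigcup_SG_S'$ and let $\mathcal R$ consist of the coloured cubes meeting $\pr G'$. These cubes have the required separation. For $R\subseteq S$ let $e_R$ be the centre of the cap chosen for $S$.

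Suppose that $\mathcal C$ almost covers $G'$. If $S$ lies in no cube of $\mathcal C$, then the cubes of $\mathcal C$ strictly inside $S$ almost cover $G_S'$, so their $w'$-weight is at least $c^S(G_S)/(2H)$. We can exchange them for a family almost covering $G_S$ whose $w_k$-weight exceeds this number by arbitrarily little. Doing so for every such $S$ shows that $c_{w'}(G')\geq c_{w_k}(G)>\alpha$.
\end{proof}

For a cube $R$ of diameter $\rho$, let $R^+$ be its closed $2\rho$-neighbourhood.

\begin{lemma}\label{lem:stable}
For every $\eps>0$ there is $\theta=\theta(\eps)\in(0,\eps)$ with the following property. Let $\mathcal R$ be a family of cubes of diameter $\rho$ with $R^+\subseteq\Omega$, and let $f\in X$ be affine on each $R^+$ with gradient $e_R\in S^{d-1}$. Let $G\subseteq\bigcup_{R\in\mathcal R}R\times C(e_R,\theta)$ satisfy $c_w(G)>\alpha$. Then $c_w(G^g)>\alpha$ for all smooth $g\in X$ sufficiently close to $f$, where
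\[
G^g=\bigcup_{R\in\mathcal R}\{(x,v)\in G\colon x\in R,\ \beta(g,x,\rho,e_R)<\eps\}.
\]
\end{lemma}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:point} for $\eps/2$ and $\Lambda=1$, and choose $\theta<\eps$ with $C_0\theta^2<\delta^2/8$. It suffices to verify the hypothesis of Lemma~\ref{lem:lsc} for $G_k=G^{g_k}$, where $g_k\to f$ are smooth elements of $X$. Fix $R\in\mathcal R$ and the sets $I_p$. The sets
\begin{align*}
E_k&=\{x\in\overline R\colon\beta(g_k,x,\rho,e_R)\geq\eps\},\\
F_q&=\{x\colon\text{for all $p\geq q$, $x\in E_k$ for more than half of the $k\in I_p$}\}
\end{align*}
are closed. The part of \eqref{eq:half} above $R$ lies in $\bigcup_qF_q\times C(e_R,\theta)$. It remains to prove that $F_q$ is $C(e_R,\theta)$-null.

Let $\gamma$ be a $C^1$ curve with derivative in this cap. Let $J$ be a closed parameter interval of length at most $\rho$ which meets $\gamma^{-1}(\overline R)$. Then $\gamma(J)\subseteq R^+$, and the oscillation of $g_k-\skp{e_R,\cdot}$ on $R^+$ tends to zero. Define $\omega$ by \eqref{eq:omega} for $g_k$, $J$ and $M=e_R$. For large $k$, Lemma~\ref{lem:L2} gives $\omega^*\leq\delta$ outside a subset of $J$ of measure at most $|J|/8$. At the other points $t$ which are at least $|J|/16$ from the ends of $J$, Lemma~\ref{lem:point} gives
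\[
\beta(g_k,\gamma(t),\delta|J|/16,e_R)\leq\eps/2.
\]
For $\delta|J|/16\leq|y|\leq\rho$, the quotients defining $\beta$ tend to zero uniformly on $\overline R$. Hence $\leb^1(J\cap\gamma^{-1}(E_k))\leq|J|/4$ for large $k$. Averaging over $k\in I_p$, for large $p$, gives $\leb^1(J\cap\gamma^{-1}(F_q))\leq|J|/2$. Thus $\gamma^{-1}(F_q)$ has no density points and is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}.}
\begin{proof}
The first assertion follows from the dichotomy of \cite{DM1} quoted in the introduction. The dimension formula follows from the first two assertions with $h(r)=r^s$, for rational $s>0$. Its minimum is attained because the admissible sets $F$ are closed under countable unions. It remains to prove the second assertion.

Suppose that $\widehat A$ were negligible, covered by $\widehat Z$ and sets $F_i\times C_i$. For $x\in A\setminus Z$, finitely many of the caps $C_i$ with $x\in F_i$ cover the sphere. The intersection of the corresponding $F_i$ is closed and purely unrectifiable. There are only countably many such intersections, and they cover $A\setminus Z$, contrary to the hypothesis. So we may assume that $c_h(\widehat A)>\alpha>0$ and, after passing to a subset, that $\overline A\subseteq\Omega$. Write $A=\psi(\N^\N)$ with $\psi$ continuous.

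\emph{The strategy.} Put $\eps_n=2^{-n}$, $\theta_n=\theta(\eps_n)$, $w_0=h$ and $G_0=\widehat A$. In round $n$ of the Banach-Mazur game, Player~II chooses an integer $q_n$, which determines the set
\[
A_n=\psi(\{s\colon s_i\leq q_i\text{ for }i\leq n\}).
\]
Player~II also chooses $w_n,\mathcal R_n,\rho_n,f_n$ and $G_n\subseteq G_{n-1}\cap\widehat A_n$ satisfying the hypotheses of Lemma~\ref{lem:stable} for $\eps_n$ and $\alpha$. The move $V_n$ will be a neighbourhood of $f_n$ on which the conclusion of that lemma holds.

Given $U_n$, pick a smooth $g_n\in U_n$ with $\lip(g_n)<1$. Let $G'=G_{n-1}^{g_n}$, or $G'=G_0$ if $n=1$, so that $c_{w_{n-1}}(G')>\alpha$. By Lemma~\ref{lem:lsc}, this inequality persists for $G'\cap\widehat A_n$ if $q_n$ is large. Apply Lemma~\ref{lem:select} to the latter set with $\theta_n$, with $L=4+24/(1-\lip(g_n))$ and with a large $k_0\geq n$. This gives $w_n$, $\mathcal R_n$, $\rho_n$, vectors $e_R$ and a set $G_n$ with $c_{w_n}(G_n)>\alpha$. Through $k_0$ we can make $\rho_n$ as small as is needed below. In particular, all $R^+$ lie in $\Omega$.

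Discard the cubes which miss $\pr G_n$, and pick $x_R\in R\cap\pr G_n$ in each of the others. For $n\geq2$, each $R\in\mathcal R_n$ lies in some $R'\in\mathcal R_{n-1}$. The caps of $R$ and $R'$ intersect, and $\beta(g_n,x_R,\rho_{n-1},e_{R'})<\eps_{n-1}$. By uniform continuity, for small $\rho_n$ we obtain
\begin{equation}\label{eq:parent}
|e_R-e_{R'}|\leq2\eps_{n-1},\qquad\beta(g_n,x,\rho_{n-1},e_{R'})\leq2\eps_{n-1}\quad(x\in R^+).
\end{equation}
Hence $|\nabla g_n-e_R|\leq4\eps_{n-1}$ on $R^+$. This last bound is trivial for $n=1$.

Define $\phi(x)=g_n(x_R)+\skp{e_R,x-x_R}$ on each $R^+$. Then $|\phi-g_n|\leq12\eps_{n-1}\rho_n$. Distinct sets $R^+$ are at least $(L-4)\rho_n$ apart, so $\phi$ is $1$-Lipschitz by the choice of $L$. Extend $\phi$ to a $1$-Lipschitz function and truncate it between $g_n\pm12\eps_{n-1}\rho_n$. The resulting $f_n\in X$ equals $\phi$ on each $R^+$, and lies in $U_n$ if $\rho_n$ is small. Player~II plays an open ball $V_n\subseteq U_n$ about $f_n$, of radius at most $\eps_{n-1}\rho_n$, on which the conclusion of Lemma~\ref{lem:stable} holds.

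\emph{The outcome.} Let $f\in\bigcap_nV_n$ and $K=\bigcap_n\overline{\pr G_n}$. Each $x\in K$ is a limit of points $\psi(s^n)$ with $s^n_i\leq q_i$ for $i\leq n$. A subsequence of $(s^n)$ converges, so $x\in A$. Moreover, $x$ lies in the closure of exactly one $R_n\in\mathcal R_n$, and these cubes are nested. By \eqref{eq:parent}, the vectors $e_{R_n}$ converge. Since $\|f-g_{n+1}\|_\infty\leq13\eps_n\rho_{n+1}$, we also get from \eqref{eq:parent} that
\[
|f(x+y)-f(x)-\skp{e_{R_n},y}|\leq28\eps_n|y|\qquad\text{for }\rho_{n+1}\leq|y|\leq\rho_n.
\]
Thus $K\subseteq\Diff(f)\cap A$.

On each cube $R$ the values $w_n(R)$ are eventually equal to a number $w_\infty(R)$, and $w_\infty(R)/h(R)\to0$ as the generation of $R$ tends to infinity. If $K$ had $\sigma$-finite $\Ha^h$ measure, it would therefore have a cover by cubes with $\sum w_\infty(R)<3^{-d}\alpha$. Add to each cube its neighbours of the same generation. By compactness, finitely many of the resulting cubes cover a neighbourhood of $K$, and hence cover $\pr G_n$ for all large $n$. Then $c_{w_n}(G_n)<\alpha$ for large $n$, which is a contradiction.
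\end{proof}

\section{Optimality.}
Write $\Delta f(x,y)=f(x+y)+f(x-y)-2f(x)$. This is $o(|y|)$ at any point of differentiability.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\xi\colon[0,1]\to\Omega$ be a polygonal path. A point of an edge with unit direction $v$ is \emph{steep} for $g$ if $|\skp{\nabla g,v}|\geq1/2$ there. Let $s(g,\xi)$ be the total length of the steep points. Player~II will choose polygonal paths $\xi_n$ with images $\Gamma_n$, numbers $\eta_n>0$ and moves $V_n$ such that:
\begin{enumerate}[(i)]
\item If $f\in V_n$ and $\dist(x,\Gamma_n)\leq\eta_n$, then $x\in\Omega$ and $\Delta f(x,y)>|y|/3$ for some $0<|y|<1/n$.
\item If $g\in V_n$ is smooth, then $s(g,\xi_n+z)<2^{-n}$ for some $|z|\leq\eta_n/4$.
\item For $n\geq2$, we have $\eta_n\leq\eta_{n-1}/2$ and $\|\xi_n-\xi_{n-1}\|_\infty\leq\eta_{n-1}/2$, and $\xi_n$ is at most $7\cdot2^{1-n}$ longer than $\xi_{n-1}$.
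\end{enumerate}
If $\eta_1$ is small, the $\xi_n$ then converge to a non-constant path of finite length which lies within $\eta_n$ of each $\Gamma_n$. Its image contains an arc of finite length and misses $\Diff(f)$ for $f\in\bigcap_nV_n$.

Given $U_n$, choose a smooth $g\in U_n$ with $\lip(g)<1$. Start from the translate of $\xi_{n-1}$ given by (ii), or from any segment if $n=1$, and subdivide it finely. For $n\geq2$, the edges containing steep points then have total length less than $2^{1-n}$. Replace each edge $[p,p+u]$ containing a steep point by two edges through $p+u/2+3|u|w$, where $w$ is a unit vector orthogonal to $\nabla g(p)$. The new edges have lengths between $5|u|/2$ and $7|u|/2$, and their directions satisfy $|\skp{\nabla g(p),v}|\leq1/5$. If the subdivision is fine enough, no steep points remain. Move the vertices slightly into general position, so that any two edges share at most one point and no three edges meet. This gives a path $\xi_n$ without steep points which satisfies (iii).

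Following the conical functions of \cite{DM1}, put
\[
f_n(x)=\min\{g(y)+|x-y|\colon y\in\Gamma_n\cup Y\},
\]
where $Y\subseteq\Omega\setminus\Gamma_n$ is finite. We have $g\leq f_n\leq g+2\dist(\cdot,\Gamma_n\cup Y)$, so $f_n\in U_n$ for a suitable $Y$. Any minimiser $y$ satisfies $(1-\lip(g))|x-y|\leq2\dist(x,\Gamma_n)$. Thus, for $x$ close to $p\in\Gamma_n$, it lies close to $p$ on an edge through $p$.

At most two edges pass through $p$, so there is a unit vector $w$ with $|\skp{w,v}|\leq1/\sqrt2$ for their directions $v$. For a point $p+sv$ of such an edge, $g(p+sv)\geq g(p)-|s|/2$. Moreover, by the Cauchy-Schwarz inequality,
\[
|tw-sv|\geq\tfrac12|t\skp{w,v}-s|+\tfrac{\sqrt3}2\cdot\tfrac{|t|}{\sqrt2}\geq\tfrac{|s|}2+\tfrac{|t|}4.
\]
Hence $\Delta f_n(p,tw)\geq|t|/2$ for all small $t$. By compactness of $\Gamma_n$, (i) holds for all small $\eta_n$ and all $f$ close to $f_n$. Fix such an $\eta_n$, in accordance with (iii).

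For almost every $x$ we have $\nabla f_n(x)=(x-y)/|x-y|$, where $y$ is a minimiser. If $y$ is interior to an edge with direction $v$, then minimality gives $\skp{\nabla f_n(x),v}=\skp{\nabla g(y),v}\in(-1/2,1/2)$. This applies to almost every $x$ near $p$, for all but finitely many points $p$ of that edge. By Fubini's Theorem, there is therefore $t\in(0,\eta_n/4)$ with
\[
\fint_{B(0,t)}s(f_n,\xi_n+z)\,dz<2^{-n}.
\]
Suppose that smooth $g_k\in X$ converge uniformly to $f_n$. Then $\nabla g_k\to\nabla f_n$ weakly in $L^2$, and also strongly because $|\nabla g_k|\leq1=|\nabla f_n|$ a.e. So the displayed inequality holds with $g_k$ in place of $f_n$ for large $k$. It follows that a sufficiently small ball $V_n\subseteq U_n$ about $f_n$ satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Place the origin in $L$ and let $\pi$ be the orthogonal projection onto $L$. Fix a smooth $\zeta\colon\R\to\R^l$, supported in $(0,1)$, such that $|\zeta'|\leq1/2$ and the values of $\zeta$ span $\R^l$. Then
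\[
c=\min_{|b|=1}\max_t|\skp{\zeta(t),b}|>0.
\]
Let $K\subseteq L\cap\Omega$ be compact and $n\in\N$. Consider the set of $f\in X$ such that every $x\in K$ admits $y$ with $x\pm y\in\Omega$, $0<|y|<1/n$ and $|\Delta f(x,y)|>c|y|$. This set is open, and it suffices to show that it is dense.

Let $g$ be smooth on $\R^d$ with $\kappa=\lip(g)<1$. Put $A(x)=Dg(\pi x)\pi$ and $S=I-AA^{\top}$, so that $0\leq S\leq I$. Let $R_\eta$ be the $1$-Lipschitz mapping which moves $x$ towards $\pi x$ by the distance $\min\{\eta,\dist(x,L)\}$. Define
\[
g_\eta(x)=g(R_\eta x)+\eta S(x)\zeta\bigl(\dist(x,L)/\eta\bigr).
\]
Then $g_\eta\to g$ uniformly as $\eta\to0$, and $g_\eta=g\circ R_\eta$ where $\dist(x,L)\geq\eta$. At points of the cube with $0<\dist(x,L)<\eta$ we have $Dg_\eta=H+O(\eta)$, where $H=A+S\zeta'e^{\top}$ for a unit vector $e\perp L$. Here
\[
HH^{\top}\leq AA^{\top}+\tfrac14S^2\leq AA^{\top}+\tfrac14S\leq\tfrac14(1+3\kappa^2)I.
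\]
So $g_\eta\in X$ for small $\eta$. For $x\in K$, the rank of $A(x)$ is less than $l$, so $S(x)b=b$ for some unit vector $b$. Choose $t\in(0,1)$ with $|\skp{\zeta(t),b}|\geq c$ and $y\perp L$ with $|y|=\eta t$. Then $|\Delta g_\eta(x,y)|=2\eta|S(x)\zeta(t)|\geq2c\eta>c|y|$, as required.
\end{proof}

\begin{remark}
The arc constructed above need not be a Lipschitz graph, and we do not decide whether Theorem~\ref{thm:main}(a) extends to such graphs. Nor do we characterise the analytic sets which have Dymond's projection property.
\end{remark}

\end{document}
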